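\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{tikz}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\tikzset{one/.style={black},two/.style={blue!60},three/.style={green!65!black}}
\newcommand{\web}[2][.3]{\begin{tikzpicture}[scale=#1,very thick,
 baseline={([yshift=-.5ex]current bounding box.center)}]#2\end{tikzpicture}}
\newcommand{\vweb}[2]{\web{\draw (-1,0)--(0,1) (0,2.4)--(1,3.4);
 \draw[#1] (1,0)--(0,1) (0,2.4)--(-1,3.4); \draw[#2] (0,1)--(0,2.4);}}
\newcommand{\hweb}[2]{\web{\draw (-1.7,-1)--(-.7,0) (.7,0)--(1.7,1);
 \draw[#1] (-1.7,1)--(-.7,0) (.7,0)--(1.7,-1); \draw[#2] (-.7,0)--(.7,0);}}
\newcommand{\yweb}[3]{\web[.4]{\draw[#1] (0,0)--(.7,1);
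 \draw[#2] (1.4,0)--(.7,1); \draw[#3] (.7,1)--(.7,2);}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\spsix}{\mathfrak{sp}_6}
\newcommand{\slthree}{\mathfrak{sl}_3}
\newcommand{\Web}{\mathbf{Web}(\spsix)}
\newcommand{\Rep}{\mathbf{Rep}(U_q(\spsix))}
\newcommand{\FRep}{\mathbf{FundRep}(U_q(\spsix))}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hec}{\mathcal{H}}
\newcommand{\Cupp}{\mathord{\cup}}
\newcommand{\Capp}{\mathord{\cap}}

\begin{document}

\title{On $\spsix$ webs and the Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rose and Tatham introduced a diagrammatic category $\Web$. They proved that it is ribbon, that it has a full, essentially surjective functor to the category tensor-generated by the fundamental representations of $U_q(\spsix)$, that its $\Hom$-spaces are finite-dimensional, and that its closed webs are scalars. We give a short proof of these results. The same argument shows that the functor is faithful, as was conjectured by Rose--Tatham and first proved by Bodish--Elias--Rose--Tatham. Fullness and faithfulness come from a single induction on the number of strands, and the only invariant theory we use is Schur--Weyl duality in type $A$.
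\end{abstract}

\maketitle

\section{Introduction}

A presentation of a category of representations turns questions about intertwiners into questions about planar graphs. Kuperberg \cite{Kup} found such presentations for the quantum groups of rank two, in terms of trivalent graphs called webs, and asked for their analogues in higher rank. Cautis--Kamnitzer--Morrison \cite{CKM} gave the answer in type $A$.

In type $C_3$, Rose and Tatham \cite{RT} proposed a category $\Web$. Their main results are that there is a full, essentially surjective ribbon functor
\[
\Psi\colon \Web\to\FRep,
\]
that the $\Hom$-spaces of $\Web$ are finite-dimensional, and that $\End(\varnothing)=\C(q)$. They construct $\Psi$ by solving for the unknown coefficients in the relations, and they check naturality of the braiding by computation. Fullness is deduced from Schur--Weyl duality between $U_q(\spsix)$ and the Birman--Murakami--Wenzl (BMW) algebra \cite{Hu}. The finiteness results rest on an auxiliary category of ladders, whose relations are tabulated in an appendix.

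Bodish--Elias--Rose--Tatham \cite{BERT} later solved Kuperberg's problem for every $\mathfrak{sp}_{2n}$, which in particular shows that $\Psi$ is an equivalence. They also obtain fullness from type $C$ Schur--Weyl duality. For faithfulness, they rewrite webs as quadrivalent graphs, show that reduced graphs span, cut this spanning set down to pattern-avoiding matchings, and compare with Sundaram's count of symplectic invariants \cite{Sun}. They point out that one could instead start from the known kernel of the BMW action \cite{HX,LZ}. Presentations have since been found for the orthogonal groups \cite{BodWu} and in type $B$ \cite{BER}.

In this paper we prove the results of Rose--Tatham, together with faithfulness, directly from the defining relations. We need no ladders, no web basis or enumeration of invariants, and neither the image nor the kernel of the BMW action, classical or quantum. The idea is to split the endomorphisms of $k$ strands into two parts. Those that factor through $k-2$ strands are built from webs with $2k-2$ boundary points, so they are understood by induction. Modulo these, both the web algebra and the algebra of intertwiners are the Hecke algebra with its $4$-strand antisymmetrizer set to zero. The Hecke algebra also supplies the coefficients needed to define $\Psi$, and the braiding is inherited through the equivalence.

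This splitting is not new in itself. It is the decomposition into a Jones basic construction and a type $A$ quotient that Wenzl and Birman--Wenzl used for the Brauer and BMW algebras \cite{Wen1,BW,Wen2}; see also Tuba--Wenzl \cite{TW}. Our contribution is to apply it to the functor $\Psi$, in a form that needs no advance knowledge of semisimplicity on the web side. The formulae for crossings are taken from \cite{RT}, where it is also suggested that tangles should span. Reduction to tensor powers of the vector representation is used in \cite{RT,BERT,BodWu}, and the simplification of tangles is the standard one from Kauffman skein theory \cite{Kau,MW}. No result of \cite{RT} or \cite{BERT} is assumed. Unlike \cite{BERT}, we treat only rank three and do not produce a basis.

Section \ref{sec:background} lists the facts we quote and states the results. Section \ref{sec:functor} studies the crossing and constructs $\Psi$. In Section \ref{sec:closed} we evaluate closed webs and prove that $\Psi$ is an equivalence. Section \ref{sec:further} records some consequences.

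\section{Background and statement of results}\label{sec:background}

We work over $\C(q)$, write $[n]=(q^n-q^{-n})/(q-q^{-1})$, and abbreviate
\[
d:=[2][3]=[4]+[2],\qquad \delta:=-\frac{[3][8]}{[4]}=-[3](q^4+q^{-4})=1-[7].
\]

\subsection{Quantum $\spsix$ and its representations}\label{sec:QG}

The simple roots of $\spsix$ are $\epsilon_1-\epsilon_2$, $\epsilon_2-\epsilon_3$ and $2\epsilon_3$, with the $\epsilon_i$ orthonormal, and the fundamental weights are $\omega_i=\epsilon_1+\dots+\epsilon_i$. The category $\Rep$ of finite-dimensional type I modules is semisimple. Its simple objects $\Gamma_\lambda$ have the classical characters \cite{CP}. Put $V=\Gamma_{\omega_1}$, $W=\Gamma_{\omega_2}$ and $U=\Gamma_{\omega_3}$, and let $\FRep$ be the full subcategory on their tensor products. The weights of $V$ are $\pm\epsilon_i$, and
\begin{equation}\label{eq:fusion}
\begin{aligned}
V\otimes V&\cong \Gamma_{2\omega_1}\oplus W\oplus\C(q),\\
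V\otimes W&\cong \Gamma_{\omega_1+\omega_2}\oplus U\oplus V,\\
U\otimes U&\cong \Gamma_{2\omega_3}\oplus\Gamma_{2\omega_2}\oplus\Gamma_{2\omega_1}\oplus\C(q).
\end{aligned}
\end{equation}
The braiding $\beta$ on $V\otimes V$ acts on the three summands, in the order listed, by
\begin{equation}\label{eq:eigen}
q,\qquad -q^{-1},\qquad -q^{-7};
\end{equation}
see e.g.\ \cite{LR}.

As in \cite{RT}, we use the ribbon structure of Snyder--Tingley \cite{ST}. For this structure $V$, $W$ and $U$ have Frobenius--Schur indicator $1$, and $\dim_q V=\delta$. Hence any non-zero invariant pairing on one of these modules can serve as an unoriented cap. The cap determines a cup, and the resulting graphical calculus is invariant under planar isotopy \cite{Sel}.

\subsection{Hecke algebras}

Let $\Hec_k$ be the quotient of the group algebra of the $k$-strand braid group by the relations $(\sigma_i-q)(\sigma_i+q^{-1})=0$. It is semisimple, with simple modules $S^\lambda$ indexed by the partitions of $k$. For $k=3$, the elements $u_i=q-\sigma_i$ satisfy
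\begin{equation}\label{eq:H3}
u_1=u_2=[2]\ \text{ on }S^{(1,1,1)},\qquad u_2u_1u_2=u_2\ \text{ on }S^{(2,1)}.
\end{equation}
Let $a\in\Hec_4$ be the antisymmetrizer, that is, the non-zero idempotent with $a\sigma_i=-q^{-1}a$ for $i=1,2,3$. Set $\overline{\Hec}_k=\Hec_k/(a)$ for $k\geq4$, and $\overline{\Hec}_k=\Hec_k$ for $k\leq 3$.

Let $N$ be the vector representation of $U_q(\slthree)$. Let $\sigma_i$ act on the factors $i,i+1$ of $N^{\otimes k}$, by $q$ on the $6$-dimensional summand of $N\otimes N$ and by $-q^{-1}$ on the $3$-dimensional summand. Schur--Weyl duality in type $A$ is the following statement.

\begin{thm}[Jimbo \cite{Jim}; see also \cite{CP,LR}]\label{thm:Jimbo}
This defines an action of $\Hec_k$, and $N^{\otimes k}\cong\bigoplus_\lambda N_\lambda\otimes S^\lambda$. Here $\lambda$ runs over the partitions of $k$ with at most three rows, and $N_\lambda$ is the simple $U_q(\slthree)$-module of highest weight $\lambda$. The action induces an isomorphism $\overline{\Hec}_k\cong\End_{\slthree}(N^{\otimes k})$.
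\end{thm}

\subsection{Webs and statement of results}

Diagrams are read upwards. Edges labeled $1$, $2$ and $3$ are drawn black, blue and green. We write $\Capp$ and $\Cupp$ for the black cap and cup, and $f^*$ for the half-turn of a diagram $f$. If $f=f^*$ is an endomorphism of $1\otimes1$, then $f^\perp$ denotes its quarter-turn.

For a morphism $f$ other than an identity, $f_i$ means $f$ with $i-1$ black strands added on its left, and as many on its right as the context requires. We write $f_i^*$ for $(f^*)_i$. On three strands, a half-turn reverses the order of a product and exchanges the subscripts $1$ and $2$.

\begin{defn}[Rose--Tatham \cite{RT}]\label{def:web}
The category $\Web$ is the strict pivotal $\C(q)$-linear category with self-dual generating objects $1,2,3$, generating morphisms
\[
m=\yweb{one}{one}{two}\colon 1\otimes1\to2,\qquad t=\yweb{one}{two}{three}\colon 1\otimes2\to3,
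\]
and the nine relations below. To state them, set
\begin{gather*}
s=\yweb{two}{one}{three}:=d^{-1}\,t\,m_2m_1^*,\qquad e:=\Cupp\Capp,\qquad
H:=m^*m=\vweb{one}{two}\,,\qquad H^\perp=\hweb{one}{two}\,,\\
K:=\vweb{two}{one}\,,\qquad K':=\vweb{two}{three}\,,\qquad
L:=\hweb{two}{one}\,,\qquad L':=\hweb{two}{three}\,.
\end{gather*}
Thus $K=m_1\Cupp_2\Capp_1m_2^*$, $K'=t^*t$ and $L=m_1m_2^*$. In the order of \cite{RT}, the relations are
\begin{gather}
\Capp\Cupp=\delta, \tag{W1}\label{W1}\\
\Capp\, m^*=0, \tag{W2}\label{W2}\\
mm^*=d\,\id_2, \tag{W3}\label{W3}\\
ts^*=d\,\id_3, \tag{W4}\label{W4}\\
t\,m_2=s\,m_1, \tag{W5}\label{W5}\\
\web[.25]{\draw[two] (-1,0)--(1,0) (0,1.7)--(0,3.1); \draw (-1,0)--(0,1.7)--(1,0);
\draw[three] (-2.3,-.75)--(-1,0) (2.3,-.75)--(1,0);}=0, \tag{W6}\label{W6}\\
m_2H_1m_2^*=[3]^2\,\id_{1\otimes2}-\frac1{[2]}\,m_2e_1m_2^*+\frac{[3]^2}{[2]}\,s^*t, \tag{W7}\label{W7}\\
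H-H^\perp=[2](\id_{1\otimes1}-e), \tag{W8}\label{W8}\\
K-L=[3](L'-K'). \tag{W9}\label{W9}
\end{gather}
\end{defn}

We prove the following two theorems. Together they contain the main results of \cite{RT}. Faithfulness in the first was conjectured there and established in \cite{BERT}.

\begin{thm}\label{thm:main}
There is a ribbon structure on $\Web$ and an equivalence of ribbon categories $\Psi\colon\Web\to\FRep$ sending $1,2,3$ to $V,W,U$.
\end{thm}

\begin{thm}\label{thm:closed}
We have $\End_{\Web}(\varnothing)\cong\C(q)$. More generally, if the labels in the objects $\vec k$ and $\vec\ell$ have total sum $n$, then $\dim\Hom_{\Web}(\vec k,\vec\ell)$ is at most the number of perfect matchings of $n$ points.
\end{thm}

\section{Crossings and the functor $\Psi$}\label{sec:functor}

We first show that black tangle diagrams can be interpreted as webs. The same computation shows that \eqref{W9} is redundant, which shortens the construction of $\Psi$.

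\subsection{The crossing}\label{sec:crossing}

This subsection uses only \eqref{W1}--\eqref{W8}. Following \cite{RT}, define
\begin{equation}\label{eq:g}
g=\web{\draw (1,-1)--(-1,1); \draw[white,line width=5pt] (-1,-1)--(1,1); \draw (-1,-1)--(1,1);}
:=q\,\id+\frac{q^{-3}}{[3]}\,e-\frac1{[3]}\,H .
\end{equation}
Then $g^*=g$. Let $\bar g$ be given by the same formula with $q^{-1}$ in place of $q$. By \eqref{W1}--\eqref{W3}, the morphisms $H/d$ and $e/\delta$ are orthogonal idempotents, and
\begin{equation}\label{eq:spectral}
g=q\Big(\id-\frac Hd-\frac e\delta\Big)-q^{-1}\frac Hd-q^{-7}\frac e\delta .
\end{equation}
Hence $\bar g=g^{-1}$. Directly from \eqref{eq:g}, we also have
\begin{equation}\label{eq:skein}
g-\bar g=(q-q^{-1})(\id-e),\qquad [3](g^\perp-\bar g)=H-H^\perp-[2](\id-e).
\end{equation}
So, given \eqref{W1}--\eqref{W3}, relation \eqref{W8} is equivalent to $g^\perp=g^{-1}$.

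By isotopy $H_2\Cupp_1=H_1^\perp\Cupp_2$. Thus \eqref{W8} gives the following identity and its half-turn:
\begin{equation}\label{eq:bend}
H_2\Cupp_1-H_1\Cupp_2=[2](\Cupp_1-\Cupp_2),\qquad
\Capp_2H_1-\Capp_1H_2=[2](\Capp_2-\Capp_1).
\end{equation}
Applying $m_1$, $m_2$ or $\Capp_1$ to the first of these, and using \eqref{W1}--\eqref{W3}, we get
\begin{equation}\label{eq:small}
m_1H_2\Cupp_1=[4]\,m_1\Cupp_2,\qquad m_2H_1\Cupp_2=[4]\,m_2\Cupp_1,\qquad
\Capp_1H_2\Cupp_1=-[2][7]\,\id_1 .
\end{equation}

The next formula is stated in \cite{RT}. We include the computation.

\begin{lem}\label{lem:fork}
We have $d\,m_1g_2g_1=\big([3]K'-q[2]L-q^{-2}K\big)\,m_2$.
\end{lem}

\begin{proof}
Put $y=m_1\Cupp_2$ and $w=y\Capp_2H_1$. The table gives $m_1xz$, where $x$ labels the row and $z$ labels the column.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & \id & e_1 & H_1\\ \hline
\id & m_1 & 0 & d\,m_1\\
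e_2 & y\Capp_2 & y\Capp_1 & w\\
H_2 & Lm_2 & [4]\,y\Capp_1 & [3]^2m_1-\frac1{[2]}w+\frac{[3]^2}{[2]}K'm_2
\end{array}
\]
The middle entry of the last row comes from \eqref{eq:small}. The final entry is the half-turn of \eqref{W7} composed with $m_1$, where we use $t^*sm_1=K'm_2$ from \eqref{W5}.

To obtain $[3]^2m_1g_2g_1$, weight both the rows and the columns by $(q[3],\,q^{-3},\,-1)$ and add. The coefficient of $m_1$ is $[3]^2(q^2-q[2]+1)=0$. The coefficients of $y\Capp_2$, $y\Capp_1$ and $w$ are
\[
q^{-2}[3],\qquad q^{-6}-q^{-3}[4]=-q^{-2}[3],\qquad -q^{-3}-\frac1{[2]}=-\frac{q^{-2}[3]}{[2]} .
\]
By \eqref{eq:bend} we have $w-[2]\,y(\Capp_2-\Capp_1)=y\Capp_1H_2=Km_2$. Therefore
\[
[3]^2m_1g_2g_1=\Big(\frac{[3]^2}{[2]}K'-q[3]L-\frac{q^{-2}[3]}{[2]}K\Big)m_2 ,
\]
and we multiply by $[2]/[3]$.
\end{proof}

\begin{prop}\label{prop:Reid}
Formula \eqref{eq:g} assigns a morphism to each unoriented black tangle diagram. This morphism is invariant under the second and third Reidemeister moves, and adding a curl multiplies it by $-q^{\pm7}$.
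\end{prop}

\begin{proof}
The assignment is well defined because $g^*=g$. The second move is $g^\perp=g^{-1}$. The claim about curls is $\Capp g^{\pm1}=-q^{\mp7}\Capp$, which follows from \eqref{eq:spectral}.

By Lemma \ref{lem:fork}, the morphism $H_1g_2g_1$ has $m_2$ as a right factor. Since $m_2H_2=d\,m_2$, it follows that
\[
d\,H_1g_2g_1=H_1g_2g_1H_2 .
\]
The right side is fixed by the half-turn. So is the left side, which means that $H_1g_2g_1=g_2g_1H_2$. The second move gives $e_1g_2g_1=\Cupp_1\Capp_2=g_2g_1e_2$. Now \eqref{eq:g} yields $g_1g_2g_1=g_2g_1g_2$. The other forms of the third move follow from this one and the second move.
\end{proof}

\begin{prop}\label{prop:redundant}
Relation \eqref{W9} follows from \eqref{W1}--\eqref{W8}.
\end{prop}

\begin{proof}
We may regard $s$ as a further generator, since \eqref{W3} and \eqref{W5} recover its definition. Then \eqref{W1}--\eqref{W8} are stable under left-right reflection: the mirror images of \eqref{W4} and \eqref{W7} are their half-turns, and the other relations are symmetric. Their coefficients are fixed by $q\mapsto q^{-1}$. So we may reflect an identity between webs in any line, while replacing $q$ by $q^{-1}$. Since $\bar g=g^\perp$, this operation carries a crossing to the reflected crossing, with the overstrand still on top.

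By Lemma \ref{lem:fork} and \eqref{W3},
\[
[3]K'-q[2]L-q^{-2}K=m_1g_2g_1m_2^*=
\web[.4]{\draw[two] (1.6,-1.6)--(.8,-.8) (-.8,.8)--(-1.6,1.6);
\draw (.8,-.8) to[bend left=55] (-.8,.8); \draw (.8,-.8) to[bend right=55] (-.8,.8);
\draw[white,line width=5pt] (-1.6,-1.6)--(1.6,1.6); \draw (-1.6,-1.6)--(1.6,1.6);}\,.
\]
Reflection in the line of the overstrand fixes this picture. It exchanges $K$ with $L$, and $K'$ with $L'$. Hence
\[
[3]K'-q[2]L-q^{-2}K=[3]L'-q^{-1}[2]K-q^{2}L ,
\]
which is \eqref{W9}.
\end{proof}

\subsection{Restriction to type $A$}

The first two simple roots give a Hopf subalgebra $U_q(\slthree)\subset U_q(\spsix)$. We identify $N$ with the sum of the weight spaces of $V$ of weights $\epsilon_1,\epsilon_2,\epsilon_3$. Let $J_k\subset\End_{\spsix}(V^{\otimes k})$ be the ideal spanned by the maps that factor through $V^{\otimes(k-2)}$, with $J_0=J_1=0$. The \emph{degree} $|\mu|$ of a weight $\mu$ is the sum of its coordinates.

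\begin{lem}\label{lem:res}
Restriction to $N^{\otimes k}$ is an algebra homomorphism
\[
\res\colon\End_{\spsix}(V^{\otimes k})\to\End_{\slthree}(N^{\otimes k})
\]
with kernel $J_k$, and it sends the braiding $\beta_i$ to $\sigma_i$. For $k\geq2$, there is $\pi\in J_k$ such that $\pi x=x$ for every intertwiner $x\colon V^{\otimes(k-2)}\to V^{\otimes k}$.
\end{lem}

\begin{proof}
The weights of $V^{\otimes k}$ have degrees $k,k-2,\dots$, and $N^{\otimes k}$ is the sum of the weight spaces of degree $k$. So every intertwiner preserves it.

Write $V^{\otimes k}=M\oplus M'$, where $M$ collects the summands $\Gamma_\lambda$ with $|\lambda|=k$ and $M'$ collects the rest. Let $\pi$ be the projection onto $M'$. The simple roots have non-negative degree, so the weights of $\Gamma_\lambda$ have degree at most $|\lambda|$. Thus $N^{\otimes k}$ lies in $M$. It also contains the highest weight vectors of $M$. Hence $\ker(\res)$ consists of the maps that vanish on $M$.

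No simple summand of $M$ occurs in $V^{\otimes(k-2)}$. This gives $J_k\subset\ker(\res)$ and $\pi x=x$. On the other hand, each $\Gamma_\lambda$ occurs in $V^{\otimes|\lambda|}$, because it is the top summand of a tensor product of the modules $\Gamma_{\omega_i}\subset V^{\otimes i}$. As $\C(q)\subset V^{\otimes2}$, every simple summand of $M'$ therefore occurs in $V^{\otimes(k-2)}$. So $\pi\in J_k$, and each $f\in\ker(\res)$ satisfies $f=f\pi\in J_k$.

Finally, the highest weight vectors of $\Gamma_{2\omega_1}$ and $W$ in $V\otimes V$ generate the $6$- and $3$-dimensional summands of $N\otimes N$. So $\res(\beta_i)=\sigma_i$ by \eqref{eq:eigen}.
\end{proof}

\subsection{The functor}

\begin{thm}\label{thm:functor}
There is a pivotal functor $\Psi\colon\Web\to\FRep$ that sends $1,2,3$ to $V,W,U$ and sends $g$ to $\beta$.
\end{thm}

\begin{proof}
Choose caps on $V$, $W$ and $U$, and non-zero intertwiners $m\colon V\otimes V\to W$ and $t\colon V\otimes W\to U$. By \S\ref{sec:QG}, every web now defines an intertwiner, which we denote by the same symbol. By Proposition \ref{prop:redundant}, it is enough to arrange \eqref{W1}--\eqref{W8}.

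Relation \eqref{W1} says that $\dim_qV=\delta$. Relations \eqref{W2} and \eqref{W6} hold because $\Hom(W,\C(q))$ and $\Hom(U\otimes U,W)$ are zero. Since $W$ occurs once in $V\otimes V$, the scalar $mm^*$ is non-zero. Rescaling the cap on $W$ rescales $m^*$, so we can arrange \eqref{W3}. Then $H/d$ and $e/\delta$ are the projections of $V\otimes V$ onto $W$ and $\C(q)$. Comparing \eqref{eq:spectral} with \eqref{eq:eigen} shows that $g=\beta$. Naturality of the braiding gives $\beta^\perp=\beta^{-1}$, and this is \eqref{W8}. In particular, \eqref{eq:small} holds for our intertwiners.

The cap vanishes on $N\otimes N$ for reasons of weight. So $H_i$ acts on $N^{\otimes3}$ as $[3]u_i$, by \eqref{eq:g} and Lemma \ref{lem:res}. The highest weight vectors in $V^{\otimes3}$ of weight $\lambda=(1,1,1)$ or $(2,1,0)$ lie in $N^{\otimes 3}$, and hence in the summand $N_\lambda\otimes S^\lambda$ of Theorem \ref{thm:Jimbo}. By \eqref{eq:H3}, the following identities hold on isotypic components of $V^{\otimes3}$:
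\begin{equation}\label{eq:iso}
H_1=H_2=d\ \text{ on that of }U,\qquad H_2H_1H_2=[3]^2H_2\ \text{ on that of }\Gamma_{\omega_1+\omega_2}.
\end{equation}
The first gives $sm_1=d^{-1}tm_2H_1=tm_2$, which is \eqref{W5}. Since $m_2$ is surjective, it follows that $s\neq0$. As $U$ occurs once in $V\otimes W$, the scalar $ts^*$ is non-zero. We rescale the cap on $U$ to arrange \eqref{W4}.

It remains to check \eqref{W7}. Its terms act on the three summands of $V\otimes W$ by the following scalars.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
 & m_2H_1m_2^* & m_2e_1m_2^* & s^*t\\ \hline
\Gamma_{\omega_1+\omega_2} & [3]^2 & 0 & 0\\
U & d^2 & 0 & d\\
V & [4]^2 & -[2][7] & 0
\end{array}
\]
The zeros appear because $m_2e_1m_2^*$ factors through $V$ and $s^*t$ factors through $U$. The entry $d$ is \eqref{W4}. The entries $[3]^2$ and $d^2$ follow from \eqref{eq:iso}, since $f\mapsto m_2^*fm_2$ is injective and sends $m_2H_1m_2^*$ and $\id$ to $H_2H_1H_2$ and $H_2$. For the last row, the summand $V$ is the image of $m_2\Cupp_1$, and \eqref{eq:small} gives
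\[
m_2H_1H_2\Cupp_1=[4]\,m_2H_1\Cupp_2=[4]^2m_2\Cupp_1,\qquad
m_2e_1H_2\Cupp_1=-[2][7]\,m_2\Cupp_1 .
\]
Thus \eqref{W7} reduces to $d^2=[3]^2+[3]^3$ and $[4]^2=[3]^2+[7]$, both of which hold.
\end{proof}

\section{Closed webs and tangles}\label{sec:closed}

We now express webs in terms of tangles, which proves Theorem \ref{thm:closed}. We then pass to the Hecke algebra and prove Theorem \ref{thm:main}. Write $E_k=\End_{\Web}(1^{\otimes k})$. Let $I_k\subset E_k$ be the ideal spanned by the morphisms that factor through $1^{\otimes(k-2)}$, with $I_0=I_1=0$.

\subsection{Evaluating closed webs}

Set $p=tm_2=sm_1\colon1^{\otimes3}\to3$, so that $p^*=m_2^*s^*$. By \eqref{W3} and \eqref{W4},
\begin{equation}\label{eq:retract}
\id_2=d^{-1}mm^*,\qquad \id_3=d^{-2}pp^* .
\end{equation}
Hence each object $\vec k$ is a retract of $1^{\otimes\sum k_i}$. By \eqref{W7},
\begin{equation}\label{eq:T}
T:=p^*p=\frac{[2]}{[3]^2}\Big(H_2H_1H_2-[3]^2H_2+\frac1{[2]}H_2e_1H_2\Big).
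\end{equation}

\begin{lem}\label{lem:span}
The space $\Hom_{\Web}(1^{\otimes k},1^{\otimes\ell})$ has a spanning set consisting of one tangle for each perfect matching of the $k+\ell$ boundary points. Moreover, $E_k/I_k$ is spanned by braids.
\end{lem}

\begin{proof}
Take a web with black boundary, written in the generators $m$ and $t$. Insert \eqref{eq:retract} once into every blue or green edge, closed loops included. Each vertex $m$ becomes $m^*m=H$, each vertex $t$ becomes $p^*tm_2=T$, and each colored loop becomes the closure of $H$ or $T$. These pieces are joined by black strands only. By \eqref{eq:T} and \eqref{eq:g}, the web is a linear combination of black tangle diagrams.

The rest is the usual skein argument \cite{Kau,MW}. Number the boundary points, order the arcs of a diagram by their first endpoints, and put the closed components last. Traverse the components in this order, starting each arc at its first endpoint and each closed component at a chosen point. Call the diagram \emph{descending} if every crossing is first met along its overstrand. By \eqref{eq:skein}, switching a crossing changes a diagram by a combination of diagrams with fewer crossings. So descending diagrams span, by induction.

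The components of a descending diagram are unknotted and lie in separate layers. By Proposition \ref{prop:Reid} and \eqref{W1}, such a diagram is a scalar multiple of any chosen descending diagram with the same matching and no closed components. This proves the first claim.

Now let $\ell=k$. If every arc joins the bottom to the top, we can choose the diagram to be a braid. Otherwise we can choose it so that some horizontal line meets only the arcs joining bottom to top, once each. It then factors through $1^{\otimes(k-2j)}$ for some $j\geq1$. This object is a retract of $1^{\otimes(k-2)}$ because $\delta\neq0$, so the diagram lies in $I_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The bound follows from Lemma \ref{lem:span} and \eqref{eq:retract}. In particular, the empty web spans $\End_{\Web}(\varnothing)$. It is non-zero because $\Psi$ sends it to $1$.
\end{proof}

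\begin{rem}
The proof is an algorithm. It rewrites a closed web as a combination of descending link diagrams, and such a diagram with $c$ components and writhe $w$ equals $(-q^7)^w\delta^c$.
\end{rem}

\subsection{The Hecke quotient}

The triangle relation \eqref{W6} has not yet been used to simplify webs. Its role is to kill the antisymmetrizer.

\begin{prop}\label{prop:top}
For every $k\geq0$, the functor $\Psi$ induces an isomorphism
\[
E_k/I_k\cong\End_{\spsix}(V^{\otimes k})/J_k .
\]
\end{prop}

\begin{proof}
In $E_k/I_k$ we have $e_i=0$. By \eqref{eq:skein} and Proposition \ref{prop:Reid}, the assignment $\sigma_i\mapsto g_i$ defines a homomorphism $\Hec_k\to E_k/I_k$. It is surjective by Lemma \ref{lem:span}.

We claim that it kills $a$ when $k\geq4$. The web $(\id_1\otimes t)(H^\perp\otimes\id_2)(\id_1\otimes s^*)$ contains the triangle of \eqref{W6}, so it is zero. By \eqref{W3}, the web $p_2H_1^\perp p_2^*$ is $d$ times this one, and so $T_2H_1^\perp T_2=0$. Now work in $E_k/I_k$. There $H_i=[3](q-g_i)$, so $aH_i=d\,a$ for $i=1,2,3$. By \eqref{eq:T} and \eqref{W8},
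\[
aT_2=\frac{[2]}{[3]^2}\big(d^3-[3]^2d\big)\,a=d^2a,\qquad aH_1^\perp=(d-[2])\,a=[4]\,a .
\]
Hence $0=aT_2H_1^\perp T_2=d^4[4]\,a$, which proves the claim.

Using Lemma \ref{lem:res}, we obtain homomorphisms
\[
\overline{\Hec}_k\twoheadrightarrow E_k/I_k\xrightarrow{\ \Psi\ }\End_{\spsix}(V^{\otimes k})/J_k
\hookrightarrow\End_{\slthree}(N^{\otimes k}).
\]
Their composite is the isomorphism of Theorem \ref{thm:Jimbo}. The first map is surjective and the last is injective, so all three are bijective.
\end{proof}

\subsection{Fullness and faithfulness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction on $k$ that $\Psi\colon E_k\to\End_{\spsix}(V^{\otimes k})$ is bijective. By Proposition \ref{prop:top}, it suffices to show that $\Psi\colon I_k\to J_k$ is bijective. Both ideals are zero for $k\leq1$.

Let $k\geq2$, and put $X=1^{\otimes k}$ and $Y=1^{\otimes(k-2)}$. Bending one strand identifies each of $\Hom(X,Y)$ and $\Hom(Y,X)$ with $E_{k-1}$, compatibly with $\Psi$. By induction, $\Psi$ is bijective on both spaces. It follows at once that $\Psi(I_k)=J_k$.

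For injectivity, lift the element $\pi\in J_k$ of Lemma \ref{lem:res} to
\[
\tilde\pi=\sum_j x^{(j)}z^{(j)},\qquad x^{(j)}\colon Y\to X,\quad z^{(j)}\colon X\to Y .
\]
For every $x\colon Y\to X$ we have $\Psi(\tilde\pi x)=\pi\Psi(x)=\Psi(x)$, and so $\tilde\pi x=x$. Hence $\tilde\pi f=f$ for all $f\in I_k$. Suppose that also $\Psi(f)=0$. Then each $z^{(j)}f\colon X\to Y$ is killed by $\Psi$, so it is zero. Thus $f=\sum_jx^{(j)}z^{(j)}f=0$, which completes the induction.

If $k+\ell$ is even, bending strands now shows that $\Psi$ is bijective on $\Hom(1^{\otimes k},1^{\otimes\ell})$. If $k+\ell$ is odd, this space is zero by Lemma \ref{lem:span}, and its target is zero because $V^{\otimes k}$ and $V^{\otimes\ell}$ have no weight in common. Bijectivity passes to retracts, so $\Psi$ is fully faithful by \eqref{eq:retract}. It is essentially surjective by construction.

Finally, pull back the braiding and twist of $\FRep$ along the pivotal equivalence $\Psi$. This makes $\Web$ a ribbon category and $\Psi$ a ribbon equivalence.
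\end{proof}

\begin{rem}
The braiding on $1\otimes1$ is $g$, by Theorem \ref{thm:functor}. By naturality and \eqref{eq:retract}, this determines the braiding on all objects. So our ribbon structure is the one defined in \cite{RT}.
\end{rem}

\section{The BMW algebra, decategorification, and link invariants}\label{sec:further}

We close by recovering the further results proved in \cite{RT}. For a linear category $\mathcal C$, let $\Tr(\mathcal C)$ be the quotient of $\bigoplus_X\End(X)$ by the span of the elements $fh-hf$, where $f\colon X\to Y$ and $h\colon Y\to X$.

\begin{cor}
\leavevmode
\begin{enumerate}
\item The elements $g_i$ and $e_i$ define a homomorphism $\mathrm{BMW}_k(-q^7,q-q^{-1})\to E_k$.
\item There are algebra isomorphisms $\Tr(\Web)\cong\Tr(\Rep)\cong\C(q)[\chi_1,\chi_2,\chi_3]$. The first is induced by $\Psi$, and the class of $\id_i$ corresponds to $\chi_i$.
\item A diagram of a framed link colored by $\{1,2,3\}$ evaluates in $\Web$ to its $U_q(\spsix)$ Reshetikhin--Turaev invariant.
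\end{enumerate}
\end{cor}

\begin{proof}
The relations of the BMW algebra with these parameters, in the conventions of \cite{Hu}, are the skein relation in \eqref{eq:skein}, the circle value $1-[7]$, and instances of planar isotopy and Proposition \ref{prop:Reid}. This gives (1).

The trace is unchanged by equivalences, and by adjoining direct sums and summands. So Theorem \ref{thm:main} gives the first isomorphism in (2). As $\Rep$ is split semisimple, its trace is its Grothendieck ring tensored with $\C(q)$. This is the polynomial algebra on the classes of $V$, $W$ and $U$.

Statement (3) holds because $\Psi$ is a ribbon functor that preserves scalars.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} J.~Birman and H.~Wenzl, \emph{Braids, link polynomials and a new algebra}, Trans. Amer. Math. Soc. 313 (1989), 249--273.

\bibitem{BER} E.~Bodish, B.~Elias and D.~E.~V.~Rose, \emph{Type $B$ webs}, arXiv:2607.13252.

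\bibitem{BERT} E.~Bodish, B.~Elias, D.~E.~V.~Rose and L.~Tatham, \emph{Type $C$ webs}, arXiv:2103.14997.

\bibitem{BodWu} E.~Bodish and H.~Wu, \emph{Webs for the quantum orthogonal group}, arXiv:2309.03623.

\bibitem{CKM} S.~Cautis, J.~Kamnitzer and S.~Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. 360 (2014), 351--390.

\bibitem{CP} V.~Chari and A.~Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem{Hu} J.~Hu, \emph{BMW algebra, quantized coordinate algebra and type $C$ Schur--Weyl duality}, Represent. Theory 15 (2011), 1--62.

\bibitem{HX} J.~Hu and Z.~Xiao, \emph{On tensor spaces for Birman--Murakami--Wenzl algebras}, J. Algebra 324 (2010), 2893--2922.

\bibitem{Jim} M.~Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986), 247--252.

\bibitem{Kau} L.~Kauffman, \emph{An invariant of regular isotopy}, Trans. Amer. Math. Soc. 318 (1990), 417--471.

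\bibitem{Kup} G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. 180 (1996), 109--151.

\bibitem{LR} R.~Leduc and A.~Ram, \emph{A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras: the Brauer, Birman--Wenzl, and type $A$ Iwahori--Hecke algebras}, Adv. Math. 125 (1997), 1--94.

\bibitem{LZ} G.~Lehrer and R.~Zhang, \emph{The Brauer category and invariant theory}, J. Eur. Math. Soc. 17 (2015), 2311--2351.

\bibitem{MW} H.~Morton, \emph{A basis for the Birman--Wenzl algebra} (based on joint work with A.~Wassermann), arXiv:1012.3116.

\bibitem{RT} D.~E.~V.~Rose and L.~Tatham, \emph{On webs in quantum type $C$}, arXiv:2006.02491.

\bibitem{Sel} P.~Selinger, \emph{Autonomous categories in which $A\cong A^*$}, Proceedings of the 7th International Workshop on Quantum Physics and Logic, 2010.

\bibitem{ST} N.~Snyder and P.~Tingley, \emph{The half-twist for $U_q(\mathfrak g)$ representations}, Algebra Number Theory 3 (2009), 809--834.

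\bibitem{Sun} S.~Sundaram, \emph{On the combinatorics of representations of $Sp(2n,\C)$}, PhD thesis, MIT, 1986.

\bibitem{TW} I.~Tuba and H.~Wenzl, \emph{On braided tensor categories of type $BCD$}, J. Reine Angew. Math. 581 (2005), 31--69.

\bibitem{Wen1} H.~Wenzl, \emph{On the structure of Brauer's centralizer algebras}, Ann. of Math. 128 (1988), 173--193.

\bibitem{Wen2} H.~Wenzl, \emph{Quantum groups and subfactors of type $B$, $C$, and $D$}, Comm. Math. Phys. 133 (1990), 383--432.

\end{thebibliography}

\end{document}
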